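\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\ad}{\dim_{\mathrm A}}
\newcommand{\I}{\mathcal{I}}

\title{Inhomogeneous self-affine carpets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fraser's theorem on the box dimensions of inhomogeneous Lalley--Gatzouras and Bara\'nski carpets. One application of the pigeonhole principle gives the lower bounds for both box dimensions. One induction, on covers by rectangles, gives the upper bound and the required estimate for the projections. The only dimension formula we quote is the classical one for self-similar subsets of the line.

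\medskip\noindent
\emph{Mathematics Subject Classification} 2020: 28A80.

\medskip\noindent
\emph{Key words and phrases}: self-affine carpet, condensation set, box dimension, pigeonhole principle.
\end{abstract}

\section{Introduction}

Barnsley and Demko \cite{BD} enlarged the class of attractors of iterated function systems by inserting a fixed compact set at every step of the construction. The upper box dimension of such attractors was studied for similarities by Olsen and Snigireva \cite{OS} and by Fraser \cite{Fsim}. Fraser \cite{F} then treated the carpets of Lalley and Gatzouras \cite{LG} and of Bara\'nski \cite{B}, and found that the answer depends on the projections of the inserted set. In this paper we reprove his theorem, in full, by a shorter and more elementary argument.

\subsection{Inhomogeneous attractors: structure and dimension}

Let $\{S_i\}_{i\in\I}$ be an iterated function system (IFS), that is, a finite family of contractions, on $[0,1]^2$. For each compact $C\subseteq[0,1]^2$, exactly one non-empty compact set $F_C\subseteq[0,1]^2$ satisfies
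\begin{equation}\label{inhom}
F_C \ = \ C\ \cup\ \bigcup_{i\in\I}S_i(F_C).
\end{equation}
It is the \emph{inhomogeneous attractor} with \emph{condensation set} $C$, and $F_\emptyset$ is the usual attractor. Since each $S_i$ maps the compact set $F_C$ into itself, we have $F_C\supseteq F_\emptyset\cup C$. From now on $C$ is non-empty.

For a bounded subset $X$ of the plane or the line, let $N_\delta(X)$ be the least number of closed axis-parallel squares, or closed intervals, of side $\delta$ that cover $X$. The lower and upper box dimensions $\lbd X$ and $\ubd X$ are the lower and upper limits of $\log N_\delta(X)/\log(1/\delta)$ as $\delta\to0$. The Assouad dimension $\ad X$ of a bounded set $X\subseteq\mathbb R$ is the infimum of those $t\geq0$ for which there is a constant $K$ with
\[
N_a(X\cap U)\ \leq\ K(b/a)^t
\]
for all $0<a\leq b$ and all intervals $U$ of length $b$. As $X$ is bounded, restricting to small $b$, as in \cite{F}, gives the same number.

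For similarities satisfying the open set condition, $\ubd F_C$ is the larger of $\ubd F_\emptyset$ and $\ubd C$, see \cite{Fsim}. For carpets it can exceed both \cite{F}. Burrell and Fraser \cite{BF} later bounded $\ubd F_C$ for general affine systems using the affinity dimension, and Wu \cite{W} extended their bound to $C^1$ systems. These bounds need not be sharp for carpets. The survey \cite{Fsur} treats one family of carpets directly, but we know of no proof of the full theorem other than the original.

\subsection{Self-affine carpets}

All our systems consist of self-maps of $[0,1]^2$ of the form
\begin{equation}\label{diag}
S_i(x,y)=(c_ix,\,d_iy)+\tau_i,\qquad c_i,d_i\in(0,1),\quad \tau_i\in\mathbb R^2,
\end{equation}
so each map is determined by the rectangle $S_i([0,1]^2)$. We call the system \emph{wide} if $c_i\geq d_i$ for every $i$. The two classes below generalise the carpets of Bedford \cite{Be} and McMullen \cite{M}. In both, at least two rectangles are used.

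\medskip\noindent
\textbf{Lalley--Gatzouras carpets:} The square is cut into columns, and each column is cut horizontally in its own way. The IFS is a wide system given by some of the resulting rectangles.

\medskip\noindent
\textbf{Bara\'nski carpets:} The square is cut into a grid by vertical and horizontal lines. The IFS is given by some of the cells, with $c_i>d_i$ for some $i$ and $c_i<d_i$ for another.

\section{Results}

Let $\pi_1,\pi_2$ be the coordinate projections. For $j=1,2$, let $s_j$ be the box dimension of the self-similar set $\pi_j(F_\emptyset)$, and put
\[
\underline t_j=\max\{s_j,\ \lbd\pi_j(C)\},\qquad \overline t_j=\max\{s_j,\ \ubd\pi_j(C)\}.
\]
For real $u,v$ define
\[
P(u,v)=\sum_{i\in\I}c_i^{\,u}d_i^{\,v}.
\]
In each variable, $P$ decreases continuously and strictly from $\infty$ to $0$. We may therefore define $\underline s_A,\overline s_A,\underline s_B,\overline s_B$ by
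\[
P(\underline t_1,\,\underline s_A-\underline t_1)=P(\overline t_1,\,\overline s_A-\overline t_1)=P(\underline s_B-\underline t_2,\,\underline t_2)=P(\overline s_B-\overline t_2,\,\overline t_2)=1.
\]
These are the numbers of the same names in \cite{F}. The upper bound requires the following hypothesis, which cannot simply be omitted \cite[Section 3.2]{F}.

\medskip\noindent
\textbf{Assumption (A):} $\ad\pi_j(C)\leq\overline t_j$ for $j=1,2$.

\begin{thm}[Fraser {\cite[Theorem 2.1]{F}}]\label{main}
For every inhomogeneous Lalley--Gatzouras carpet,
\[
\lbd F_C\geq\max\{\underline s_A,\ \lbd C\},\qquad
\ubd F_C\geq\max\{\overline s_A,\ \ubd C\}.
\]
For every inhomogeneous Bara\'nski carpet,
\[
\lbd F_C\geq\max\{\underline s_A,\ \underline s_B,\ \lbd C\},\qquad
\ubd F_C\geq\max\{\overline s_A,\ \overline s_B,\ \ubd C\}.
\]
In both classes, the bound for $\ubd F_C$ is an equality if \textup{(A)} holds.
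\end{thm}

The proof is in Section \ref{proofs}. It does not use the box dimension formulae for homogeneous carpets, which are the special case where $C$ is a point of $F_\emptyset$. We now describe how it differs from the original and what it borrows.

In \cite{F} the two lower bounds have separate proofs. The lower box dimension is estimated with a stopping set. For the upper box dimension, one passes to the attractor of a subsystem whose maps share a linear part. Following Ferguson, Jordan and Shmerkin \cite{FJS}, the subsystem is built from prescribed letter frequencies, and its size is estimated by Stirling's formula. Passing to its attractor may shrink $\pi_1(F_\emptyset)$, so this argument is used only when $C$ supplies the larger projection.

We also use words with a common linear part, but \emph{we apply them to the whole of $F_C$} and never form their attractor. The projection then keeps its dimension, whichever of $F_\emptyset$ and $C$ supplies it. This gives one inequality, \eqref{count} below, whose lower and upper limits are the two lower bounds. Moreover, by working with $P>1$ rather than $P=1$, we can find the words by the pigeonhole principle, without choosing frequencies or counting the words that have them. The count behind \eqref{count} is that of \cite[Proposition 4.2]{F}, where all the maps have the same linear part. The polynomial bound on the number of linear parts is the basic observation of the method of types, which Kolossv\'ary \cite{K} applied to homogeneous carpets and sponges.

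The upper bound in \cite{F} splits the orbit of $C$ at a stopping set, sums over the two parts separately, and quotes \cite{Fsim} for the projections of $F_C$. We instead \emph{cover by rectangles of arbitrary shape}. Then \eqref{inhom} becomes a one-step recursion, which we solve by induction. The same proposition, applied to the columns, gives the estimate quoted from \cite{Fsim}. Recursions for covering numbers are familiar from Lalley's renewal method \cite{L}, though we need no renewal theorem. The two-line covering of $C$ in which (A) enters is taken from the proof of \cite[Lemma 4.1]{F}.

\section{Examples}

The examples illustrate the argument and are not needed for it.

\subsection{Inhomogeneous fractal combs}

Fraser's comb \cite[Section 3.1]{F} has $C=[0,1]\times\{0\}$ and $S_i(x,y)=(x/2,(y+i)/m)$ for $0\leq i<m$, where $m\geq3$. Here $\underline t_1=\overline t_1=1$, and $\underline s_A$ and $\overline s_A$ both equal $s=2-\log2/\log m$.

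Each of the $m^n$ rectangles of level $n$ contains a copy of $F_C$ whose projection is an interval of length $2^{-n}$. This copy needs at least $(m/2)^n$ squares of side $m^{-n}$. Up to a constant, $F_C$ therefore needs $(m^2/2)^n=m^{ns}$ such squares. For the upper bound, let $N(a,b)$ be the number of $a\times b$ rectangles needed to cover $F_C$. Then
\[
N(a,b)\ \leq\ \lceil1/a\rceil+m\,N(2a,mb).
\]
The function $\phi(a,b)=a^{-1}b^{1-s}$ satisfies $\phi(a,b)=m\,\phi(2a,mb)$. A slightly larger power of $1/a$ leaves room to absorb the term $\lceil1/a\rceil$ in an induction.

\subsection{The second projection}

For systems that are not wide, Proposition \ref{lower} below has a hypothesis on $\pi_2(E)$, and this is needed. Take $S_i(x,y)=((x+i)/m,y/2)$ for $0\leq i<m$, with $m\geq3$, and $E=[0,1]\times\{0\}$. Then $P(0,v)>1$ for every $v<\log m/\log2$, and so for some $v>1$, although $E$ has dimension $1$.

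\section{Proofs}\label{proofs}

\subsection{Preliminary results}

For a word $w=(i_1,\dots,i_k)$ write $S_w=S_{i_1}\circ\dots\circ S_{i_k}$, $c_w=c_{i_1}\cdots c_{i_k}$ and $d_w=d_{i_1}\cdots d_{i_k}$. Since $N_\delta$ is monotone in $\delta$, for every non-empty bounded $X$ and $r\in(0,1]$ we have
\begin{equation}\label{geom}
\liminf_{n\to\infty}\frac{\log N_{r^n}(X)}{n}=\log(1/r)\,\lbd X,\qquad
\limsup_{n\to\infty}\frac{\log N_{r^n}(X)}{n}=\log(1/r)\,\ubd X.
\end{equation}
(When $r=1$, all these quantities are zero.)

We quote one classical result \cite{H}, \cite[Chapter 9]{Fa}. If contracting similarities $f_1,\dots,f_m$ with ratios $\gamma_1,\dots,\gamma_m$ map $(0,1)$ onto disjoint subintervals of $(0,1)$, then the box dimension $s$ of their attractor satisfies $\sum_l\gamma_l^{\,s}=1$.

In either class of carpets, let $f_1,\dots,f_m$ be the distinct maps that the $S_i$ induce on the first coordinate, one for each occupied column. Their attractor is $\pi_1(F_\emptyset)$, so their ratios satisfy
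\begin{equation}\label{columns}
\sum_l\gamma_l^{\,s_1}=1.
\end{equation}
In the Bara\'nski class the heights $\eta_h$ of the occupied rows likewise satisfy $\sum_h\eta_h^{\,s_2}=1$. A cell is determined by its column and its row, so in this class
\begin{equation}\label{grid}
P(s_1,s_2)\ \leq\ \sum_l\gamma_l^{\,s_1}\ \sum_h\eta_h^{\,s_2}\ =\ 1.
\end{equation}

\subsection{Proof of the lower bounds in Theorem \ref{main}}

Throughout this subsection, $\dim$ denotes one fixed choice of lower or upper box dimension.

\begin{prop}\label{lower}
Let $\{S_i\}_{i\in\I}$ be as in \eqref{diag}, with the open rectangles $S_i((0,1)^2)$ pairwise disjoint. Let $E\subseteq[0,1]^2$ be non-empty, with $S_i(E)\subseteq E$ for all $i$. Suppose that $P(u,v)>1$, that $u\leq\dim\pi_1(E)$ and, unless the system is wide, that $v\leq\dim\pi_2(E)$. Then $\dim E\geq u+v$.
\end{prop}

\begin{proof}
Choose $k\geq1$ so large that
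\[
\sum_{w\in\I^k}c_w^{\,u}d_w^{\,v}\ =\ P(u,v)^k\ \geq\ (k+1)^{|\I|}.
\]
The pair $(c_w,d_w)$ depends only on how often each letter occurs in $w$, so it takes at most $(k+1)^{|\I|}$ values on $\I^k$. Hence some set $W\subseteq\I^k$ of words with a common pair $(c,d)$ satisfies
\begin{equation}\label{pigeon}
|W|\,c^ud^v\ \geq\ 1.
\end{equation}
We may assume $c\geq d$. This is automatic if the system is wide, and otherwise the hypotheses allow us to interchange the coordinates.

The rectangles $S_w([0,1]^2)$, $w\in W^n$, have size $c^n\times d^n$ and disjoint interiors. Those that meet a given square of side $d^n$ lie in one rectangle of size $3c^n\times3d^n$, so there are at most $9$ of them. Now cover $E$ by squares of side $d^n$. At least $N_{(d/c)^n}(\pi_1(E))$ of these meet each $S_w(E)$, because $S_w(E)\subseteq E$ projects onto a copy of $\pi_1(E)$ scaled by $c^n$. Therefore
\begin{equation}\label{count}
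9\,N_{d^n}(E)\ \geq\ |W|^n\,N_{(d/c)^n}(\pi_1(E))\qquad\text{for all }n\geq1.
\end{equation}
Take logarithms, divide by $n$, and take lower or upper limits according to the choice of $\dim$. By \eqref{geom} and \eqref{pigeon},
\[
\log(1/d)\,\dim E\ \geq\ \log|W|+u\log(c/d)\ \geq\ (u+v)\log(1/d).\qedhere
\]
\end{proof}

To deduce the lower bounds, let $t_j,s_A,s_B$ be the underlined or overlined quantities, according to the choice of $\dim$. Since $F_C\supseteq F_\emptyset\cup C$, we have $\dim F_C\geq\dim C$ and $\dim\pi_j(F_C)\geq t_j$.

Let $v<s_A-t_1$, so that $P(t_1,v)>1$. A Lalley--Gatzouras system is wide. For a Bara\'nski system, \eqref{grid} gives $P(t_1,t_2)\leq1$, and so $v<t_2\leq\dim\pi_2(F_C)$. In both cases Proposition \ref{lower} gives $\dim F_C\geq t_1+v$. Letting $v$ increase to $s_A-t_1$ proves $\dim F_C\geq s_A$. In the Bara\'nski class, interchanging the coordinates proves $\dim F_C\geq s_B$. \qed

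\subsection{Proof of the upper bound in Theorem \ref{main}}

\begin{prop}\label{upper}
Let $\{S_i\}_{i\in\I}$ be as in \eqref{diag}, and let non-empty sets $E,B\subseteq[0,1]^2$ satisfy $E\subseteq B\cup\bigcup_iS_i(E)$. Let $s\geq\ubd B$. Suppose that for some $u$,
\[
\ad\pi_1(B)\leq u,\qquad\ubd\pi_1(E)\leq u,\qquad P(u,s-u)\leq1,
\]
and, unless the system is wide, that for some $v$,
\[
\ad\pi_2(B)\leq v,\qquad\ubd\pi_2(E)\leq v,\qquad P(s-v,v)\leq1.
\]
Then $\ubd E\leq s$.
\end{prop}

\begin{proof}
Let $N(X;a,b)$ be the least number of closed axis-parallel rectangles of width $a$ and height $b$ that cover $X$. The inclusion for $E$ gives
\begin{equation}\label{rec}
N(E;a,b)\ \leq\ N(B;a,b)+\sum_iN(E;a/c_i,b/d_i).
\end{equation}
Let $\rho$ be the largest and $1/L$ the smallest of all the numbers $c_i,d_i$. Fix $\varepsilon>0$ and put
\[
\phi_1(a,b)=a^{-u-\varepsilon}\,b^{u-s},\qquad\phi_2(a,b)=b^{-v-\varepsilon}\,a^{v-s}.
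\]
If the system is wide, let $\phi=\phi_1$ and $D=\{(a,b):0<a\leq b\leq L\}$. Otherwise let $\phi=\phi_1+\phi_2$ and $D=(0,L]^2$. The hypotheses on $P$ give
\begin{equation}\label{contract}
\sum_i\phi(a/c_i,b/d_i)\ \leq\ \rho^\varepsilon\,\phi(a,b).
\end{equation}

There is a constant $K$ such that, for $(a,b)\in D$,
\begin{equation}\label{data}
N(B;a,b)\leq K\phi(a,b),\qquad\text{and}\qquad N(E;a,b)\leq K\phi(a,b)\ \text{ if }\max\{a,b\}\geq1.
\end{equation}
By symmetry it suffices to check this when $a\leq b$. Cover $B$ by $O(b^{-s-\varepsilon})$ squares of side $b$. As $\ad\pi_1(B)\leq u$, the part of $B$ in each square is covered by $O((b/a)^{u+\varepsilon})$ rectangles of size $a\times b$. The product of these bounds is $O(\phi_1(a,b))$. If $1\leq b\leq L$, then $N(E;a,b)\leq N_a(\pi_1(E))=O(a^{-u-\varepsilon})$, which is again $O(\phi_1(a,b))$. This proves \eqref{data}.

Put $M=K/(1-\rho^\varepsilon)$. We show by induction on $n$ that $N(E;a,b)\leq M\phi(a,b)$ whenever $(a,b)\in D$ and $\max\{a,b\}\geq\rho^n$. The case $n=0$ follows from \eqref{data}. For the inductive step we may assume $\rho^n\leq\max\{a,b\}<1$. Each pair $(a/c_i,b/d_i)$ then lies in $D$ (in the wide case because $c_i\geq d_i$) and has maximum at least $\rho^{n-1}$. So \eqref{rec}, \eqref{contract} and \eqref{data} give
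\[
N(E;a,b)\ \leq\ K\phi(a,b)+M\rho^\varepsilon\phi(a,b)\ =\ M\phi(a,b).
\]
In particular $N_\delta(E)\leq M\phi(\delta,\delta)\leq2M\delta^{-s-\varepsilon}$ for $0<\delta\leq1$, and $\varepsilon$ was arbitrary.
\end{proof}

We apply the proposition twice, first to the columns. Projecting \eqref{inhom} shows that the sets $E=\{0\}\times\pi_1(F_C)$ and $B=\{0\}\times\pi_1(C)$ satisfy the required inclusion for the wide system
\[
(x,y)\ \mapsto\ (\gamma_lx,\,f_l(y)),\qquad l=1,\dots,m.
\]
Take $u=0$ and $s=\overline t_1$. The hypotheses hold because $\pi_1(E)=\pi_1(B)=\{0\}$, $\ubd B\leq\overline t_1$, and $\sum_l\gamma_l^{\,s}\leq1$ by \eqref{columns}. Hence $\ubd\pi_1(F_C)\leq\overline t_1$. In the Bara\'nski class, the same argument for the rows gives $\ubd\pi_2(F_C)\leq\overline t_2$.

Now assume (A), and apply the proposition to the carpet itself, with $E=F_C$, $B=C$, $u=\overline t_1$ and $v=\overline t_2$. Take $s=\max\{\overline s_A,\ubd C\}$ in the Lalley--Gatzouras class, which is wide, and $s=\max\{\overline s_A,\overline s_B,\ubd C\}$ in the Bara\'nski class. The hypotheses on the projections of $B$ are (A), and those on the projections of $E$ have just been proved. Those on $P$ follow from the definitions of $\overline s_A$ and $\overline s_B$. Thus $\ubd F_C\leq s$, which completes the proof of Theorem \ref{main}. \qed

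\end{document}
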